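\documentclass{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title[Distance graphs on $\q^3$ and $\z^3$]{Chromatic numbers of distance graphs on the rational three-space and the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Join two points of $\q^3$ whenever their distance is $d$. Benda and Perles asked in the 1970s whether the resulting graph has chromatic number three for some $d$. We show that it never does, and we determine its chromatic number for every $d$. We also determine the chromatic number of the corresponding graph on $\z^3$ whenever $d^2$ is an integer not divisible by $9$.
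\end{abstract}

\maketitle

\section{Introduction}

For a subset $X$ of a Euclidean space and a real number $d>0$, let $G(X,d)$ be the graph on $X$ in which two points are adjacent if their distance is $d$. Its chromatic number is denoted by $\chi(X,d)$. In a manuscript of the 1970s, published as \cite{bp}, Benda and Perles showed that
$$
\chi(\q^3,1)=2 \qquad \text{and} \qquad \chi(\q^4,1)=4.
$$
Over the rational numbers the value of $d$ matters. For instance, $G(\q^3,\sqrt2)$ contains a regular tetrahedron, so it needs four colors. Benda and Perles asked whether there is a distance $d$ with
$$
\chi(\q^3,d)=3
$$
(see \cite{jn} for the history of the question).

After scaling, one may assume that $d=\sqrt r$ for a square-free positive integer $r$. If $r$ is odd, then two colors suffice. If $r$ is even, then at least three colors are needed by a theorem of Chow \cite{c}, and four suffice by a theorem of Johnson, Schneider, and Tiemeyer \cite{jst}. The value is known to be four when the graph contains a triangle, but this happens only when $r$ has no odd prime factor congruent to $2$ modulo $3$. Among the remaining even integers, Noble \cite{n} and Joe and Noble \cite{jn} settled several individual values of $r$ by finding $4$-chromatic subgraphs. It is conjectured in \cite{jn} that the value three never occurs.

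On the cubic lattice $\z^3$ the value three does occur. Manturov \cite{m} proved that $\chi(\z^3,\sqrt n)=3$ if $n\equiv 10 \Mod{12}$. Using equilateral triangles, he also proved that $\chi(\z^3,\sqrt n)=4$ if $n=2(a^2+ab+b^2)$.

Here we answer the question of Benda and Perles, and confirm the conjecture of Joe and Noble. We prove in Theorem \ref{rational} that, for every square-free positive integer $r$,
$$
\chi(\q^3,\sqrt r)=\begin{cases}
1 & \text{if } r\equiv 7 \Mod 8,\\
2 & \text{if } r\equiv 1,3,5 \Mod 8,\\
4 & \text{if $r$ is even.}
\end{cases}
$$
It follows that $\chi(\q^\ell,d)\ne3$ for every dimension $\ell$ and every distance $d$.

The proof takes place on the cubic lattice. We show in Theorem \ref{powers} that
$$
\chi(\z^3,3^k\sqrt m)=4 \quad \text{if} \quad m\equiv 2 \Mod 4,\ \ k\ge2,\ \ \text{and}\ \ m<3\cdot 9^k.
$$
When $m\equiv 2 \Mod{12}$, no power of $3$ is needed. This gives $\chi(\z^3,\sqrt n)$ for all $n$ not divisible by $9$ (Theorem \ref{integral}). We do not determine $\chi(\z^3,\sqrt n)$ for every multiple $n$ of $9$; see Remark \ref{left}.

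The argument has two parts. First, a coloring with three colors yields a vector $\beta\in\rr^3$ whose inner product with every lattice point on the sphere of radius $\sqrt n$ is close to an odd integer. This is a winding number argument of a known type. Such arguments appear in the work of Youngs \cite{y}, and were applied to Cayley graphs of abelian groups by Krebs and Sankar \cite{ks}. We include a proof, but claim no novelty for this step.

Second, we move a lattice point $v$ around the sphere by reflections with denominator $3$. These come from the classical identity
$$
9(a^2+b^2+c^2)=(-a+2b+2c)^2+(2a-b+2c)^2+(2a+2b-c)^2,
$$
which is used, for example, in \cite[Section 4]{klo} to find representations that avoid an excluded set. Iterating such maps along a path is the basis of Linnik's ergodic method (see \cite{emv}). Our main point, Proposition \ref{rigid}, is that the lattice points nearest to $\beta_1v,\beta_2v$, and $\beta_3v$ are forced to move by the same reflections as $v$. They must then be parallel to $v$, and this is impossible modulo $2$.

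Throughout, $x\cdot y$ is the standard inner product on $\rr^3$, and $\|x\|_1=|x_1|+|x_2|+|x_3|$. For a positive integer $n$ we put
$$
S(n)=\{v\in\z^3 : v\cdot v=n\}.
$$
This finite set is stable under permutations and sign changes of the coordinates. If $4\nmid n$, then by the three square theorem it is nonempty exactly when $n\not\equiv 7 \Mod 8$. We also put
$$
E=\{(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1)\}.
$$
The four vectors of $E$ have sum zero, and $e\cdot e'=-1$ for distinct $e,e'\in E$. All colorings are proper.

\section{Colorings with three colors and lattice points on a sphere}

We begin with the known bounds, and prove them for completeness.

\begin{lem}\label{bounds}
Let $n$ be a positive integer not divisible by $4$.
\begin{itemize}
\item[(i)] If $n\equiv 7 \Mod 8$, then $\chi(\z^3,\sqrt n)=\chi(\q^3,\sqrt n)=1$.
\item[(ii)] If $n\equiv 1,3,5 \Mod 8$, then $\chi(\z^3,\sqrt n)=\chi(\q^3,\sqrt n)=2$.
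\item[(iii)] If $n\equiv 2 \Mod 4$, then $3\le\chi(\z^3,\sqrt n)\le\chi(\q^3,\sqrt n)\le4$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R$ be the ring of rational numbers with odd denominator. A sum of three squares in $R$ is divisible by $4$ only if all three terms are even. Hence every $v\in\q^3$ with $v\cdot v=n$ lies in $R^3$, and it is enough to color $R^3$, since its cosets can be colored by translation.

In case (i) there is no such $v$, as one sees modulo $8$. In case (ii) the sum of the coordinates of $v$ is odd, so $x_1+x_2+x_3$ modulo $2$ is a coloring. In case (iii) exactly two coordinates of $v$ are odd, so $(x_1,x_2)$ modulo $2$ is a coloring.

For the lower bound in (iii), take $(a,b,c)\in S(n)$ and let $g=\gcd(a,b,c)$, which is odd. We have $(2a,0,0)=(a,b,c)+(a,-b,-c)$. By this identity and those obtained from it by symmetry, every vector of $2g\z^3$ is a sum of an even number of elements of $S(n)$. Since $a+b+c$ is even,
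$$
(a,b,c)+(b,c,a)+(c,a,b)\in 2g\z^3.
$$
Thus $G(\z^3,\sqrt n)$ has a closed walk of odd length.
\end{proof}

\begin{lem}\label{character}
If $\chi(\z^3,\sqrt n)\le3$, then there is a vector $\beta\in\rr^3$ such that
\begin{equation}\label{beta}
\beta\cdot v\in\left[\tfrac23,\tfrac43\right]+2\z \quad \text{for all } v\in S(n).
\end{equation}
\end{lem}

\begin{proof}
Let $S=S(n)$, let $\Lambda$ be the group generated by $S$, and let $c:\z^3\to\z/3\z$ be a coloring. For $x\in\Lambda$ and $s\in S$, define $\varepsilon(x,s)\in\{1,-1\}$ by
$$
\varepsilon(x,s)\equiv c(x+s)-c(x) \Mod 3.
$$
For $s,t\in S$ we have
$$
\varepsilon(x,s)+\varepsilon(x+s,t)=\varepsilon(x,t)+\varepsilon(x+t,s),
$$
because both sides lie in $\{-2,0,2\}$ and are congruent modulo $3$. Hence the sum of $\varepsilon$ along a walk with a given starting point does not depend on the order of its increments.

Suppose that $s_1+\dots+s_h=0$ with $s_i\in S$. Let $\omega(x)$ be the sum of $\varepsilon$ along the closed walk from $x$ with increments $s_1,\dots,s_h$. For $t\in S$, comparing the orders $t,s_1,\dots,s_h$ and $s_1,\dots,s_h,t$ gives $\omega(x+t)=\omega(x)$. So $\omega$ is constant on $\Lambda$. Its value satisfies $\omega\equiv0 \Mod 3$ and $\omega\equiv h \Mod 2$.

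Fix a basis of $\Lambda$, and let $B_N$ be the set of vectors whose coefficients in this basis lie in $[-N,N]$. Along a subsequence of the integers $N$, the average of $\varepsilon(x,s)$ over $x\in B_N$ converges for every $s\in S$. Call the limit $\mu(s)\in[-1,1]$. It is unchanged if $B_N$ is translated by a fixed vector of $\Lambda$. Averaging $\omega(x)$ therefore gives $\omega=\mu(s_1)+\dots+\mu(s_h)$. Put
$$
\psi(s)=\frac12-\frac{\mu(s)}6\in\left[\frac13,\frac23\right].
$$
Whenever $s_1+\dots+s_h=0$, we obtain
$$
\psi(s_1)+\dots+\psi(s_h)=\frac{3h-\omega}{6}\in\z.
$$
As $S=-S$, this shows that $\psi$ induces a homomorphism $\Lambda\to\rr/\z$. Since $\rr/\z$ is divisible, it extends to $\z^3$, and the extension is $x\mapsto\theta\cdot x$ for some $\theta\in\rr^3$. We take $\beta=2\theta$.
\end{proof}

For the rest of this section, $n$ is a positive integer and $\beta=(\beta_1,\beta_2,\beta_3)$ satisfies \eqref{beta}. For $v\in S(n)$ and $i=1,2,3$, write
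$$
\beta_iv=u_i(v)+w_i(v),
$$
where $u_i(v)$ is a point of $\z^3$ nearest to $\beta_iv$. The $j$-th coordinates of $u_i(v)$ and $w_i(v)$ are denoted by $u_{ij}$ and $w_{ij}$ when $v$ is understood.

\begin{lem}\label{matrix}
For every $v\in S(n)$ and every permutation $\pi$ of $\{1,2,3\}$,
\begin{equation}\label{transversal}
\sum_{i=1}^3|w_{i\pi(i)}|\le\frac13 \qquad\text{and}\qquad \sum_{i=1}^3u_{i\pi(i)}\equiv1 \Mod 2.
\end{equation}
In particular, the nearest points $u_i(v)$ are unique, and the following hold:
\begin{itemize}
\item[(i)] $\sum_{i,j}|w_{ij}|\le1$, with equality only if all six inequalities in \eqref{transversal} are equalities;
\item[(ii)] $\sum_{i,j}u_{ij}$ is odd;
\item[(iii)] for fixed $j$ and $l$, the parity of $u_{ij}-u_{il}$ does not depend on $i$.
\end{itemize}
\end{lem}

\begin{proof}
By permuting the coordinates of $v$, it suffices to prove \eqref{transversal} when $\pi$ is the identity. Write $v=(x_1,x_2,x_3)$ and $b=(\beta_1x_1,\beta_2x_2,\beta_3x_3)$. Applying \eqref{beta} to the sign changes of $v$, we get
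$$
b\cdot e=o_e+f_e \quad (e\in E),
$$
where $o_e$ is an odd integer and $|f_e|\le\frac13$. The sum $\sum_e f_e=-\sum_e o_e$ is an even integer of absolute value at most $\frac43$, so it is zero. Hence the vector $a=\frac14\sum_e f_e\,e$ satisfies $a\cdot e=f_e$ for all $e\in E$. Every vector with coordinates $\pm1$ belongs to $E$ or to $-E$, and so
$$
\|a\|_1=\max_{e\in E}|a\cdot e|\le\frac13.
$$
Adding the equations $(b-a)\cdot e=o_e$ for $e=(1,1,1)$ and $e=(1,-1,-1)$ shows that $2(b_1-a_1)$ is an even integer. The other coordinates are treated in the same way, so $b-a\in\z^3$. Therefore $a=(w_{11},w_{22},w_{33})$, and $u_{11}+u_{22}+u_{33}=(b-a)\cdot(1,1,1)$ is odd. This proves \eqref{transversal}.

Summing \eqref{transversal} over the three even permutations, and over the three odd ones, gives (i) and (ii). Comparing two permutations that differ by a transposition gives (iii).
\end{proof}

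The contradiction in both of our lower bounds will come from the next lemma.

\begin{lem}\label{parallel}
Let $n\equiv 2 \Mod 4$ and $v\in S(n)$. Then at least one of $u_1(v)$, $u_2(v)$, and $u_3(v)$ does not lie in $\q v$.
\end{lem}

\begin{proof}
Write $v=gy$, where $g$ is an integer and $y\in\z^3$ is primitive. Then $g$ is odd, and exactly two coordinates of $y$ are odd. Suppose that $u_i(v)=c_iy$ for $i=1,2,3$. The $c_i$ are integers, and the congruences in \eqref{transversal} say that $c_1+c_2$, $c_2+c_3$, and $c_3+c_1$ are all odd. This is impossible, as their sum is even.
\end{proof}

For $e\in E$, consider the reflection
$$
\tau_e(x)=x-\frac{2(x\cdot e)}3\,e.
$$
For $x\in\z^3$, we have $\tau_e(x)\in\z^3$ if and only if $x\cdot e\equiv0 \Mod 3$. A pair $(v,e)\in S(n)\times E$ with $v\cdot e\equiv0 \Mod 3$ is called {\it a step} from $v$ to $\tau_e(v)\in S(n)$. The step is called {\it regular} if
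$$
w_i(\tau_e(v))=\tau_e(w_i(v)) \quad\text{for } i=1,2,3.
$$
Since $\tau_e$ is linear, this is equivalent to
$$
u_i(\tau_e(v))=\tau_e(u_i(v)) \quad\text{for } i=1,2,3.
$$
Since $\tau_e$ is an involution, $(v,e)$ is regular if and only if the reverse step $(\tau_e(v),e)$ is regular.

\begin{lem}\label{irregular}
If a step $(v,e)$ is not regular, then there are real numbers $\alpha_1,\alpha_2,\alpha_3$, at least one of which is zero, such that
$$
w_i(v)=\alpha_ie \quad (i=1,2,3) \qquad\text{and}\qquad |\alpha_1|+|\alpha_2|+|\alpha_3|=\frac13.
$$
\end{lem}

\begin{proof}
Sign changes of the coordinates commute with the maps $u_i$ and $w_i$, so we may assume that $e=(1,1,1)$. Let $v'=\tau_e(v)$. We write $u_i,w_i$ for the vectors attached to $v$, and $u_i',w_i'$ for those attached to $v'$.

Fix $j\ne l$. Since $v'-v$ is a multiple of $e$,
$$
d_i:=(w'_{ij}-w'_{il})-(w_{ij}-w_{il})=(u_{ij}-u_{il})-(u'_{ij}-u'_{il}).
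$$
By Lemma \ref{matrix}(iii), the integers $d_1,d_2,d_3$ have the same parity. By Lemma \ref{matrix}(i), $|d_1|+|d_2|+|d_3|\le2$, so they are even. Since $|d_i|\le\frac43$ by \eqref{transversal}, they are zero. As $j$ and $l$ were arbitrary,
\begin{equation}\label{along}
w_i'-w_i\in\rr e \quad\text{for } i=1,2,3.
\end{equation}

Next, since $(v+v')\cdot e=0$,
$$
t_i:=(w_i+w_i')\cdot e=-(u_i+u_i')\cdot e
$$
is an integer. By Lemma \ref{matrix}(ii), $t_1+t_2+t_3$ is even. If $t_i=0$, then \eqref{along} gives $w_i'=\tau_e(w_i)$. As the step is not regular, the $t_i$ are not all zero. Hence
$$
2\le\sum_{i=1}^3|t_i|\le\sum_{i=1}^3\left(\|w_i\|_1+\|w_i'\|_1\right)\le2,
$$
and equality holds throughout. Thus $\sum_{i,j}|w_{ij}|=1$, and $|t_i|=\|w_i\|_1+\|w_i'\|_1$ for each $i$. The latter equality shows that no $w_i$ has two coordinates of opposite signs. Moreover, $t_h=0$ for some $h$, and so $w_h=0$.

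By Lemma \ref{matrix}(i), all six inequalities in \eqref{transversal} are equalities. Comparing two of them gives
$$
|w_{ij}|+|w_{hl}|=|w_{il}|+|w_{hj}| \quad\text{for } i\ne h \text{ and } j\ne l,
$$
that is, $|w_{ij}|=|w_{il}|$. Therefore $w_i=\alpha_ie$ for some $\alpha_i$, where $\alpha_h=0$ and $3\sum_i|\alpha_i|=1$.
\end{proof}

By {\it a path} we mean a finite or infinite sequence of vectors $v_j\in S(n)$, together with labels $e_j\in E$, such that
$$
v_j=\tau_{e_j}(v_{j-1}) \qquad\text{and}\qquad e_{j+1}\ne e_j
$$
whenever these terms are defined. The vectors $v_j$ need not be distinct. A path read backwards is again a path.

\begin{prop}\label{rigid}
In a path $v_0,v_1,v_2,v_3$, the first step and the last step are regular.
\end{prop}

\begin{proof}
By symmetry it suffices to treat the first step. Suppose that it is not regular. Lemma \ref{irregular}, applied to the reverse step $(v_1,e_1)$, gives
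$$
w_i(v_1)=\alpha_ie_1, \qquad |\alpha_1|+|\alpha_2|+|\alpha_3|=\frac13, \qquad \alpha_h=0 \ \text{ for some } h.
$$
Put $y=\tau_{e_2}(e_1)$ and $z=\tau_{e_3}(y)$. If $e_1=(1,1,1)$ and $e_2=(1,-1,-1)$, then $y=\frac13(5,1,1)$ and
$$
z=\begin{cases}
\frac19(1,-11,-11) & \text{if } e_3=(1,1,1),\\[2pt]
\frac19(5,13,-7) & \text{if } e_3=(-1,1,-1),\\[2pt]
\frac19(5,-7,13) & \text{if } e_3=(-1,-1,1).
\end{cases}
$$
Every permutation of $E$ is induced by a signed permutation of the coordinates. Hence, for any choice of the labels, $y$ is not parallel to a vector of $E$, and there are indices $j\ne l$ with
\begin{equation}\label{large}
|z_j|+|z_l|\ge\frac{20}9.
\end{equation}

The vectors $w_i(v_1)=\alpha_ie_1$ are not all multiples of $e_2$. So the step $(v_1,e_2)$ is regular by Lemma \ref{irregular}, and $w_i(v_2)=\alpha_iy$. These vectors are not all multiples of $e_3$. So the step $(v_2,e_3)$ is regular as well, and $w_i(v_3)=\alpha_iz$.

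Let $i$ and $k$ be the two indices other than $h$. Applying \eqref{transversal} to $v_3$, we get
$$
|\alpha_iz_j|+|\alpha_kz_l|\le\frac13 \qquad\text{and}\qquad |\alpha_iz_l|+|\alpha_kz_j|\le\frac13.
$$
Since $|\alpha_i|+|\alpha_k|=\frac13$, adding these inequalities gives $|z_j|+|z_l|\le2$. This contradicts \eqref{large}.
\end{proof}

\section{When $n$ is not divisible by $9$}

If $n\equiv2 \Mod 3$, then every point of $S(n)$ lies on a path that is infinite in both directions. We first show that the vectors which stay integral along such a path lie on one line. This is a form of the shadowing property of Linnik's trajectories (compare \cite{emv}).

\begin{lem}\label{rankone}
Let $(e_j)_{j\in\z}$ be a sequence in $E$ with $e_{j+1}\ne e_j$ for all $j$. For $x\in\z^3$, define vectors $x^{(j)}$ for $j\in\z$ by $x^{(0)}=x$ and $x^{(j)}=\tau_{e_j}(x^{(j-1)})$. Then the group
$$
M=\{x\in\z^3 : x^{(j)}\in\z^3 \text{ for all } j\in\z\}
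$$
has rank at most one.
\end{lem}

\begin{proof}
For $x\in M$ and every $j$ we have
\begin{equation}\label{perp}
x^{(j)}\cdot e_j\equiv x^{(j)}\cdot e_{j+1}\equiv0 \Mod 3.
\end{equation}
Since $e_0$ and $e_1$ are linearly independent modulo $3$, the image of $M$ in $(\z/3\z)^3$ has at most three elements.

Suppose that $x\in M$ and $x^{(j)}\in3\z^3$. We have $x^{(j+1)}=x^{(j)}-2\lambda e_{j+1}$ for an integer $\lambda$. By \eqref{perp},
$$
0\equiv x^{(j+1)}\cdot e_{j+2}\equiv2\lambda \Mod 3,
$$
so $x^{(j+1)}\in3\z^3$. In the same way, $x^{(j-1)}\in3\z^3$. It follows that $M\cap3\z^3=3M$. Hence $M/3M$ has at most three elements.
\end{proof}

\begin{thm}\label{split}
If $n\equiv2 \Mod{12}$, then $\chi(\z^3,\sqrt n)=4$.
\end{thm}

\begin{proof}
By Lemma \ref{bounds}, it suffices to rule out a coloring with three colors. Suppose that one exists, and take $\beta$ as in Lemma \ref{character}.

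Since $n\equiv2 \Mod 3$, each $v\in S(n)$ has exactly two coordinates prime to $3$. Hence exactly two vectors $e\in E$ satisfy $v\cdot e\equiv0 \Mod 3$. Starting from any $v_0\in S(n)$, we can therefore form a path $(v_j)_{j\in\z}$ with labels $(e_j)_{j\in\z}$. All of its steps are regular by Proposition \ref{rigid}, that is,
$$
u_i(v_j)=\tau_{e_j}(u_i(v_{j-1})) \quad\text{for all $i$ and $j$}.
$$
So the group $M$ of Lemma \ref{rankone} contains $u_1(v_0)$, $u_2(v_0)$, and $u_3(v_0)$, as well as $v_0$. Consequently $u_i(v_0)\in\q v_0$ for $i=1,2,3$, which contradicts Lemma \ref{parallel}.
\end{proof}

\begin{thm}\label{integral}
Let $n$ be a positive integer not divisible by $9$, and write $n=4^am$ with $4\nmid m$. Then
$$
\chi(\z^3,\sqrt n)=\begin{cases}
1 & \text{if } m\equiv7 \Mod 8,\\
2 & \text{if } m\equiv1,3,5 \Mod 8,\\
3 & \text{if } m\equiv6,10 \Mod{12},\\
4 & \text{if } m\equiv2 \Mod{12}.
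\end{cases}
$$
\end{thm}

\begin{proof}
We have $S(n)=2^aS(m)$, so $G(\z^3,\sqrt n)$ is a disjoint union of copies of $G(\z^3,\sqrt m)$. In view of Lemma \ref{bounds} and Theorem \ref{split}, it remains to color the latter graph with three colors when $m\equiv6,10 \Mod{12}$.

If $m\equiv10 \Mod{12}$, then each vector of $S(m)$ has exactly one coordinate prime to $3$, so $x_1+x_2+x_3$ modulo $3$ is a coloring, as in \cite{m}. If $m\equiv6 \Mod{12}$, then, since $9\nmid m$, all coordinates of each vector of $S(m)$ are prime to $3$. In this case $x_1$ modulo $3$ is a coloring.
\end{proof}

\section{An arbitrary distance in a rational space}

For a general even distance we replace the infinite path by all paths of bounded length that start from a vector divisible by a large power of $3$.

\begin{lem}\label{ball}
Let $k\ge0$ and $x\in\z^3$. If $\sigma(x)\in\z^3$ for every product $\sigma$ of at most $k$ of the reflections $\tau_e$ $(e\in E)$, then $x\in3^k\z^3$.
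\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$, and let $\sigma$ be a product of at most $k-1$ reflections, possibly the empty product. Then $\sigma(x)\cdot e\equiv0 \Mod 3$ for all $e\in E$. Since $E$ spans $(\z/3\z)^3$, we get $\sigma(x)\in3\z^3$. Thus $x/3$ satisfies the hypothesis with $k-1$ in place of $k$.
\end{proof}

\begin{thm}\label{powers}
Let $m\equiv2 \Mod 4$ be a positive integer, and let $k\ge2$ be an integer with $m<3\cdot9^k$. Then $\chi(\z^3,3^k\sqrt m)=4$.
\end{thm}

\begin{proof}
Let $n=9^km$, so that $n\equiv2 \Mod 4$. Suppose that $G(\z^3,\sqrt n)$ has a coloring with three colors, and take $\beta$ as in Lemma \ref{character}. Choose $y\in S(m)$ and put $v_0=3^ky\in S(n)$.

Let $1\le h\le k$, and let $e_1,\dots,e_h$ be vectors of $E$ such that consecutive ones are distinct. Choose $e_0\ne e_1$ and $e_{-1}\ne e_0$ in $E$, and define $v_j$ for $-2\le j\le h$ by the relations $v_j=\tau_{e_j}(v_{j-1})$. Then $v_j\in3^{k-|j|}\z^3\subseteq\z^3$, so $v_{-2},\dots,v_h$ is a path. For $1\le j\le h$, Proposition \ref{rigid} applied to $v_{j-3},\dots,v_j$ shows that the step $(v_{j-1},e_j)$ is regular. Hence
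$$
\tau_{e_h}\cdots\tau_{e_1}(u_i(v_0))=u_i(v_h)\in\z^3 \quad\text{for } i=1,2,3.
$$
Equal adjacent factors cancel in a product of reflections. So Lemma \ref{ball} applies, and gives $u_i(v_0)\in3^k\z^3$.

Since $u_i(v_0)+w_i(v_0)$ is a real multiple of $y$, the cross product
$$
p_i=u_i(v_0)\times y=-w_i(v_0)\times y
$$
lies in $3^k\z^3$. Each coordinate of $w_i(v_0)$ has absolute value at most $\frac13$, so
$$
p_i\cdot p_i\le\big(w_i(v_0)\cdot w_i(v_0)\big)\,(y\cdot y)\le\frac m3<9^k.
$$
Therefore $p_i=0$, that is, $u_i(v_0)\in\q v_0$ for $i=1,2,3$. This contradicts Lemma \ref{parallel}. The upper bound is given by Lemma \ref{bounds}.
\end{proof}

We can now answer the question of Benda and Perles.

\begin{thm}\label{rational}
Let $d>0$. If $d^2$ is irrational, then $\chi(\q^3,d)=1$. Otherwise, write $d=c\sqrt r$ with $c\in\q$ and $r$ a square-free positive integer. Then
$$
\chi(\q^3,d)=\begin{cases}
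1 & \text{if } r\equiv 7 \Mod 8,\\
2 & \text{if } r\equiv 1,3,5 \Mod 8,\\
4 & \text{if $r$ is even.}
\end{cases}
$$
\end{thm}

\begin{proof}
If $d^2$ is irrational, then the graph has no edges. Otherwise, multiplication by $c$ is an isomorphism from $G(\q^3,\sqrt r)$ to $G(\q^3,d)$. For odd $r$ we apply Lemma \ref{bounds}. For even $r$, choose $k\ge2$ with $r<3\cdot9^k$. The subgraph of $G(\q^3,\sqrt r)$ on $3^{-k}\z^3$ is isomorphic to $G(\z^3,3^k\sqrt r)$, which needs four colors by Theorem \ref{powers}. Four colors suffice by Lemma \ref{bounds}.
\end{proof}

\begin{cor}
For every positive integer $\ell$ and every $d>0$, we have $\chi(\q^\ell,d)\ne3$.
\end{cor}

\begin{proof}
The case $\ell=3$ is Theorem \ref{rational}. The other cases are standard, and we may assume that the graph has an edge. If $\ell\le2$, then $d=|\zeta|$ for some $\zeta\in\q(\sqrt{-1})$. Division by $\zeta$ embeds $G(\q^\ell,d)$ in $G(\q^2,1)$, which is a subgraph of the bipartite graph $G(\q^3,1)$. If $\ell\ge4$, then by the four square theorem there is a rational quaternion $\zeta$ of norm $d^2/2$. The four points $\zeta,\zeta\mathbf i,\zeta\mathbf j,\zeta\mathbf k$ of $\q^4$ are pairwise adjacent, so $\chi(\q^\ell,d)\ge4$.
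\end{proof}

\begin{cor}
Let $r$ be an even square-free positive integer with an odd prime factor $p\equiv2 \Mod 3$. Then $G(\q^3,\sqrt r)$ has no triangle, but it has a finite $4$-chromatic subgraph whose vertices lie in $\z[\frac13]^3$.
\end{cor}

\begin{proof}
If the graph had a triangle, then $x^2+y^2+z^2$ would be equivalent over $\q$ to $rx^2+3ry^2+3z^2$. Over $\q_p$, the first form is isotropic. The second is anisotropic, because $-3$ is not a square modulo $p$. So there is no triangle. The last assertion follows from Theorem \ref{powers} and the theorem of de Bruijn and Erd\H os \cite{be}, by which a graph can be colored with three colors if all of its finite subgraphs can.
\end{proof}

\begin{rmk}\label{left}
Let $n=9^km$, where $k\ge1$, $m\equiv2 \Mod 4$, and $9\nmid m$. The graph $G(\z^3,\sqrt n)$ contains a copy of $G(\z^3,\sqrt m)$. Hence $\chi(\z^3,\sqrt n)=4$ if $m\equiv2 \Mod 3$, by Theorem \ref{split}. The same holds if $k\ge2$ and $m<3\cdot9^k$, by Theorem \ref{powers}. For the other pairs $(k,m)$, our argument does not decide between the values three and four on $\z^3$.
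\end{rmk}

\end{document}
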